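# Estimation for the delay of discretely observed ergodic stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the delay in the drift of a nonlinear ergodic stochastic delay equation from $n$ observations with step $h\to0$ and horizon $T=nh\to\infty$. We prove that the minimax rate is $\max(1/T,n^{-1/2})$, with no further condition relating $n$ and $h$. If $nh^2\to\infty$, the model is locally asymptotically normal and the delay can be estimated with an error much smaller than the sampling step. The Fisher information varies by a factor of two with the position of the delay between sampling times. If $nh^2$ has a positive finite limit, a new limit experiment appears. It lies between the Gaussian shift and the change point experiment known from continuous observation. One contrast function gives rate-optimal estimators in all cases and attains the exact minimax constants in the two extreme cases.

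*Keywords:* delay estimation, discrete observations, Fisher information, limit experiments, minimax risk, stochastic delay equations.

## 1. Introduction

Let $\{X_t\}$ be the $\mathbb R^d$-valued solution of the stochastic delay equation
$$
\begin{cases}dX_t=b(X_t,X_{t-r})\,dt+dW_t,& t>0,\\ X_t=x_0,& t\le0,\end{cases}\tag{1.1}
$$
where $W$ is a standard Wiener process and the delay $r\in\Theta=[r_-,r_+]\subset(0,\infty)$ is unknown. The drift $b$ is known, except in Section 3. We write $P_r$ and $E_r$ for the law of the solution and its expectation. The data are $\{X_{t_i}\}_{i=0}^n$ with $t_i=ih$, where $h=h_n\to0$ and $T=nh\to\infty$.

A delay is an irregular parameter. The path is not differentiable, so moving $r$ by $\delta$ changes the drift by about $\sqrt\delta$. With a continuous record, the problem therefore resembles a change point problem and the rate is $1/T$. With discrete data the delayed value $X_{t_i-r}$ is usually not observed. This raises two questions: when does the rate $1/T$ survive, and can $r$ be located inside a sampling interval?

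Most work on delay estimation concerns continuous observation. Küchler and Kutoyants (2000) obtained the rate $1/T$ and the change point limit laws for a stationary linear equation. For other affine equations, see Reiß (2004) and Gushchin and Küchler (2011). For small noise, see Kutoyants (2021).

For discrete observations, Küchler and Sørensen (2010) proposed a simple estimator of the coefficients of an affine equation. Küchler and Sørensen (2013) proved $\sqrt n$-asymptotic normality of pseudo-likelihood estimators for stationary affine equations at a fixed step, where the delay may be one of the parameters. Nemoto and Shimizu (2024) treated small noise, and Boussard et al. (2026) studied identifiability of delayed systems. To our knowledge, the optimal rate for the delay when $h\to0$ and $T\to\infty$ has not been determined, even for linear equations.

We show that the optimal rate is
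$$\varphi_n=\max(1/T,\ n^{-1/2}),$$
and we identify the limit experiment in every regime. The main difficulty is that the observations are not Markov and the continuous record has no score function. We overcome it with a transformation of the path that changes the delay and leaves all observed values fixed. This yields an explicit approximation of the exact score of the discrete data.

The representation of a discrete-data score as a conditional expectation of a stochastic integral goes back to Gobet (2002) for diffusions. Differentiating a Girsanov transformation is the method of Bismut (1981). To pass from the contrast to the estimators we follow Ibragimov and Has'minskii (1981), with polynomial tail bounds as in Yoshida (2011).

Section 2 contains the main results. Section 3 allows unknown parameters in the drift, and Section 4 gives examples. All proofs are in Section 5.

## 2. Main results

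Put $R=r_++1$. Let $\mathbf X_t=(X_{t+s})_{-R\le s\le0}$ be the segment process and $\|\cdot\|$ the supremum norm. The Euclidean norm of a vector, matrix or sequence is written $|\cdot|$. The Jacobians of $b(x,y)$ are $\partial_xb$ and $\partial_yb$. We impose three conditions.

**[C1]** $b$ is of class $C^3$, and its derivatives of orders one to three are bounded.

**[C2]** For each $p\ge2$ there are $K_p,\gamma_p>0$ such that, for all $r\in\Theta$ and $t\ge0$, the solution started from any continuous segment $\mathbf x$ satisfies
$$E_r^{\mathbf x}\|\mathbf X_t\|^p\le K_p(1+e^{-\gamma_pt}\|\mathbf x\|^p).$$

**[C3]** $\partial_yb$ does not vanish identically.

By Lemma 1 below, the segment process has a unique invariant law $\pi_r$, and
$$I(r)=\int|\partial_yb(\mathbf x(0),\mathbf x(-r))|^2\,\pi_r(d\mathbf x)$$
is continuous and positive. A known, constant, invertible diffusion matrix can be reduced to the identity by a linear change of variables.

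### 2.1. The contrast function and the Fisher information

For a process $Y$, let $\bar Y$ be its linear interpolation between the times $t_j=jh$, $j\in\mathbb Z$, and let $\Delta Y_j=Y_{t_j}-Y_{t_{j-1}}$. For $1\le i\le n$ and $\rho\in\Theta$, set
$$Y^i_s=b(X_{t_{i-1}},X_s),\qquad B_i(\rho)=\int_{t_{i-1}}^{t_i}\bar Y^i_{t-\rho}\,dt,\qquad e_i(\rho)=\Delta X_i-B_i(\rho).$$
The variables $B_i(\rho)$ depend only on the data and are continuously differentiable in $\rho$. Define
$$\Psi_n(\rho)=-\frac1{2h}\sum_{i=1}^n|e_i(\rho)|^2,\qquad \mu_n(\rho)=E_\rho\Psi_n'(\rho),\qquad H_n(\rho)=\Psi_n(\rho)-\int_{r_-}^\rho\mu_n(s)\,ds .$$
The correction $\mu_n$ is deterministic and can be evaluated by simulation. Our estimators are
$$\hat r_n\in\operatorname*{argmax}_{\rho\in\Theta}H_n(\rho),\qquad \tilde r_n=\frac{\int_\Theta\rho\,e^{H_n(\rho)}d\rho}{\int_\Theta e^{H_n(\rho)}d\rho}.$$

Let $p_r$ be the density of $(X_{t_1},\dots,X_{t_n})$, which exists and is positive by Girsanov's theorem. With $\{x\}$ the fractional part of $x$, put
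$$q(x)=\{x\}^2+(1-\{x\})^2\in[1/2,1].$$

**Theorem 1.** *Assume [C1]–[C3]. The map $r\mapsto p_r$ is differentiable in $L^1$, with derivative $\psi_rp_r$. Uniformly in $r\in\Theta$, the score $\psi_r$ satisfies*
$$E_r|\psi_r-H_n'(r)|^2=O(T),\qquad E_r\psi_r^2=n\Big\{I(r)\,q(r/h)+O\big(\sqrt h+1/T\big)\Big\}.$$

### 2.2. Limit experiments and limit laws

Let $\Lambda(x)=(1-|x|)_+$ and $\Gamma(x)=\int_{-\infty}^x\Lambda(s)\,ds$. Take $r_n\to r\in\operatorname{Int}\Theta$ with $\{r_n/h\}\to f\in[0,1]$. We distinguish three cases, each with a function $D$ on $\mathbb R^2$.

**Case A.** $nh^2\to0$, and $D(u,v)=|u-v|$.

**Case B.** $nh^2\to\chi\in(0,\infty)$. With $\kappa=\max(\chi^{-1},\chi^{-1/2})$,
$$D(u,v)=\chi\sum_{k\in\mathbb Z}\big(\Gamma(k-f-\kappa u)-\Gamma(k-f-\kappa v)\big)^2 .$$

**Case C.** $nh^2\to\infty$, and $D(u,v)=q(f)(u-v)^2$.

Let $\mathbb B$ be the continuous centred Gaussian process with $\mathbb B(0)=0$ and $E(\mathbb B(u)-\mathbb B(v))^2=I(r)D(u,v)$. Set
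$$\mathbb F(u)=\mathbb B(u)-\tfrac12I(r)D(u,0).$$

**Theorem 2.** *Assume [C1]–[C3]. In each of Cases A–C, the following hold under $P_{r_n}$.*

*(a) For every $U>0$, the process $u\mapsto\log(p_{r_n+\varphi_nu}/p_{r_n})$ converges in law to $\mathbb F$ in $C[-U,U]$.*

*(b) With convergence of all moments,*
$$\frac{\hat r_n-r_n}{\varphi_n}\xrightarrow{d}\operatorname*{argmax}_{u\in\mathbb R}\mathbb F(u),\qquad \frac{\tilde r_n-r_n}{\varphi_n}\xrightarrow{d}\frac{\int u\,e^{\mathbb F(u)}du}{\int e^{\mathbb F(u)}du}.$$
*In Case C both limits have the law $N\big(0,1/(I(r)q(f))\big)$.*

*(c) If $nh^3\to0$, then (b) also holds for the estimators built from $\Psi_n$ in place of $H_n$.*

**Remark 1.** In Case B the limit experiment consists of observing
$$\sqrt{\chi I(r)}\,\Gamma(k-f-\kappa u)+\xi_k,\qquad k\in\mathbb Z,$$
with independent standard normal $\xi_k$. The index $k$ is a lag. The dependence of $\Delta X_i$ on $\Delta X_{i-k}$ has a step at $k=r/h$, and sampling rounds this step into the spline $\Gamma$. The squared signal-to-noise ratio at one lag is of order $nh^2$. When it is small, many lags are needed to find the step. When it is large, the two lags on the slope of $\Gamma$ locate the step within a sampling interval.

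### 2.3. Minimax risk

Below, infima are over all estimators $\bar r_n$.

**Theorem 3.** *Assume [C1]–[C3], and let $J\subset\operatorname{Int}\Theta$ be a nondegenerate compact interval.*

*(a) For every sampling scheme with $h\to0$ and $T\to\infty$,*
$$\inf_{\bar r_n}\sup_{r\in\Theta}E_r(\bar r_n-r)^2\asymp\max(T^{-2},n^{-1}),$$
*and $\hat r_n$ and $\tilde r_n$ attain this order.*

*(b) If $nh^2\to\infty$, then*
$$\inf_{\bar r_n}\sup_{r\in J}\ nI(r)\,E_r(\bar r_n-r)^2\to2,$$
*and both estimators attain the limit.*

*(c) If $nh^2\to0$, then*
$$\inf_{\bar r_n}\sup_{r\in J}\ T^2I(r)^2E_r(\bar r_n-r)^2\to16\zeta(3),$$
*and $\tilde r_n$ attains the limit.*

**Remark 2.** Part (c) is the constant familiar from continuous observation, and (a) shows that the rate $1/T$ is available exactly when $nh^2=O(1)$. In Case C, an estimator restricted to multiples of $h$ has maximal risk at least $h^2/4$, which is too large by a factor of order $nh^2$. The constant $2$ in (b) comes from delays halfway between two sampling times. We do not determine the minimax constant in Case B.

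## 3. Unknown nuisance parameters in the drift

Suppose that $b=b_\theta$, where $\theta$ ranges over a neighbourhood of the true value $\theta^*\in\mathbb R^m$. We add two conditions.

**[D1]** [C1] and [C2] hold with constants independent of $\theta$, and [C3] holds at $\theta^*$. The function $(b_\theta-b_{\theta^*})/|\theta-\theta^*|$ has its value at the origin and its first derivatives bounded uniformly in $\theta$.

**[D2]** There is an estimator with $\sqrt T(\hat\theta_n-\theta^*)=O_P(1)$.

Following Le Cam's discretization device, let $\bar\theta_n$ be a point of $T^{-1/2}\mathbb Z^m$ nearest to $\hat\theta_n$. Write $\hat r_n(\theta)$ and $\tilde r_n(\theta)$ for the estimators computed from $b_\theta$.

**Theorem 4.** *Assume [D1] and [D2] under $P_{\theta^*,r_n}$. In each of Cases A–C,*
$$\hat r_n(\bar\theta_n)-\hat r_n(\theta^*)=o_P(\varphi_n),\qquad \tilde r_n(\bar\theta_n)-\tilde r_n(\theta^*)=o_P(\varphi_n).$$

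Thus a pilot estimator with the slow rate $T^{-1/2}$ does not affect the limit laws. Section 4.2 gives a pilot that requires no knowledge of $r$.

## 4. Examples

### 4.1. Bounded feedback

Let $b(x,y)=-Ax+g(x,y)$, where all eigenvalues of $A$ have positive real part and $g$ is bounded together with its derivatives up to order three. By variation of constants, $X$ differs from an Ornstein–Uhlenbeck process by a bounded process, so [C2] holds. This covers the Ikeda feedback $g=\beta\sin y$ and the Mackey–Glass feedback $g=\beta y/(1+y^{10})$ for every gain $\beta\ne0$.

### 4.2. The linear equation

Consider
$$dX_t=-\theta X_{t-r}\,dt+dW_t,\qquad 0<\theta r_+<\pi/2.$$
The fundamental solution decays exponentially, locally uniformly in $(\theta,r)$, which gives [C2]. Here $I(r)=\theta^2$. The stationary covariance function is (Küchler and Mensch, 1992)
$$K(t)=\frac{\cos\theta t+\sin\theta(r-t)}{2\theta\cos\theta r},\qquad 0\le t\le r .$$
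Hence $K(0)+K(2s)=2K(s)\cos\theta s$ whenever $2s\le r$.

Take $s=h\lfloor r_-/(2h)\rfloor$, and let $\hat K$ be the empirical covariance function. By Lemma 1 its error at the lags $0,s,2s$ is $O_P(T^{-1/2})$. Therefore
$$\hat\theta_n=\frac1s\arccos\frac{\hat K(0)+\hat K(2s)}{2\hat K(s)},$$
defined arbitrarily when the ratio is outside $[-1,1]$, satisfies [D2] for every sampling scheme. In particular, if $nh^2\to\infty$ and $r\in\operatorname{Int}\Theta$, then
$$\theta^*\sqrt{n\,q(r/h)}\,\big(\hat r_n(\bar\theta_n)-r\big)\xrightarrow{d}N(0,1).$$

## 5. Proofs

The constants $C,c>0$ do not depend on $n$, on indices, or on delays in $\Theta$. We assume $h\le\min(1,r_-)/2$ and $T\ge1$. Cell $j$ is the interval $[t_{j-1},t_j]$. We put $W_t=0$ for $t\le0$, and $\mathscr F_t$ is the filtration of $W$.

We write $\xi=\mathcal O(a)$ if $\|\xi\|_{L^p}\le C_pa$ for every $p<\infty$. By [C1] and [C2],
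$$X_t-X_s=W_t-W_s+\mathcal O(|t-s|).$$
A family $(\xi_i)$ is called *local* if $\xi_i$ is a function of $(X_s)_{|s-t_i|\le3R}$. By (1.1), the increments of $W$ on $[s,t]$ are functions of $X$ on $[s-R,t]$.

### 5.1. Auxiliary results

**Lemma 1.**

*(a) The segment process has a unique invariant law $\pi_r$. For some $\gamma>0$, the total variation distance between $\pi_r$ and the law of $\mathbf X_t$ started from $\mathbf x$ is at most $C(1+\|\mathbf x\|^2)e^{-\gamma t}$.*

*(b) If $(\xi_i)$ is local and $\xi_i=\mathcal O(a)$, then $\sum_{i=1}^n(\xi_i-E\xi_i)=\mathcal O(a\sqrt{n/h})$.*

*(c) $I$ is continuous and positive. For each $\delta_0>0$ there is $c>0$ such that*
$$E_r|b(X_t,X_{t-\rho})-b(X_t,X_{t-r})|^2\ge c\qquad\text{for } t\ge R,\ |\rho-r|\ge\delta_0.$$

*Proof.* (a) We use Harris' theorem in the form given by Hairer, Mattingly and Scheutzow (2011). It has two hypotheses on a Markov semigroup $\mathcal P_t$:

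- $\mathcal P_tV\le Ke^{-\gamma_0t}V+K$ for a function $V\ge0$;
- for a large enough time $t$, the total variation distance between $\mathcal P_t(\mathbf x,\cdot)$ and $\mathcal P_t(\mathbf x',\cdot)$ is bounded away from one on each sublevel set of $V$.

The conclusion is (a) with the factor $1+V(\mathbf x)$, and the constants depend only on those in the hypotheses.

For $V=\|\cdot\|^2$, the first hypothesis is [C2]. For the second, let $g=\mathbf x'-\mathbf x$ on $[-R,0]$, let $g$ go linearly to zero on $[0,1]$, and let $g=0$ afterwards. If $X$ starts from $\mathbf x$, then $X+g$ solves the equation from $\mathbf x'$ with an additional drift bounded by $C\|\mathbf x-\mathbf x'\|$. The two segments agree at time $R+1$.

By Girsanov's theorem, the Kullback–Leibler divergence between the transition laws at time $R+1$ is at most $C\|\mathbf x-\mathbf x'\|^2$. Their total variation distance at all times $t\ge R+1$ is thus at most $1-\frac12e^{-C\|\mathbf x-\mathbf x'\|^2}$.

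(b) Let $\xi$ depend on $(X_u)_{u\ge t}$, and let $s\le t$. Truncate $\xi$ at the level $\|\xi\|_{L^{2p}}e^{\gamma(t-s)/2}$ and apply (a) and [C2]. This gives
$$\|E[\xi|\mathscr F_s]-E\xi\|_{L^p}\le C\|\xi\|_{L^{2p}}e^{-\gamma(t-s)/2}.$$
Let $\zeta_j=\mathcal O(a/h)$ be the sum of the $\xi_i$ with $t_i\in(j-1,j]$. Then
$$\sum_j(\zeta_j-E\zeta_j)=\sum_{l\ge0}\sum_j\big(E[\zeta_j|\mathscr F_{j+3R-l}]-E[\zeta_j|\mathscr F_{j+3R-l-1}]\big).$$
Each inner sum is a martingale with at most $T+1$ differences of size $\mathcal O(e^{-\gamma l/2}a/h)$. Burkholder's inequality gives $\mathcal O(a\sqrt T/h)$, as required.

(c) By (a), $E_r|\partial_yb(X_t,X_{t-r})|^2=I(r)+O(e^{-\gamma t})$. For fixed $t$ the left side is continuous in $r$, because the divergence between the path laws on $[0,t]$ under $r$ and $r'$ is at most $Ct|r-r'|$. Hence $I$ is continuous.

Fix three open balls and consider the event that $X_t$, $X_{t-\rho}$ and $X_{t-r}$ lie in them respectively. With probability at least $1/2$ we have $\|\mathbf X_{t-R}\|\le C$. For a Wiener process continuing such a segment, the event has probability at least $p_1>0$, since the times involved are separated by $\min(1,r_-,\delta_0)$.

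The divergence of this Wiener law from the true conditional law on $[t-R,t]$ is at most $C$. The true conditional probability is therefore at least $\exp(-(C+\log2)/p_1)$. By [C3], suitable choices of balls give both positivity statements. ∎

For a finitely supported sequence $\alpha$ with lags $1\le k\le R/h$, put
$$U_i(\alpha)=\sum_k\alpha_k\Delta Y^i_{i-k},\qquad V(\alpha)=\sum_k|\alpha_k-\alpha_{k-1}|.$$
The variable $U_i(\alpha)$ is $\mathscr F_{t_{i-1}}$-measurable. Under $P_r$, let $\eta_i=e_i(r)-\Delta W_i$.

**Lemma 2.** *Let $h\le\ell\le R$. The following hold under $P_r$.*

*(a) If $\alpha$ is supported on at most $C\ell/h$ consecutive lags, then $U_i(\alpha)=\mathcal O(V(\alpha)\sqrt\ell)$.*

*(b) If $|kh-r|\le\ell$ on the support of $\alpha$, then*
$$\sum_{i=1}^nE|U_i(\alpha)|^2=TI(r)|\alpha|^2+O\big(nV(\alpha)^2\ell(\sqrt\ell+1/T)\big).$$

*(c) $\eta_i=\mathcal O(h^{3/2})$, and $|E\langle\Delta Y^i_{i-k},\eta_i\rangle|\le Ch^{5/2}$ for $1\le k\le R/h$.*

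*Proof.* Let $[\tau,\tau']$ be the smallest interval containing the cells $i-k$ with $\alpha_k\neq0$. Summation by parts gives
$$U_i(\alpha)=\sum_k(\alpha_k-\alpha_{k-1})(Y^i_{t_{i-k}}-Y^i_\tau),$$
which proves (a).

For (b), let $X'$ solve (1.1) with the increments of $W$ on $[\tau,\tau']$ deleted. Then $X'$ is independent of these increments. By Gronwall's inequality, $X_s-X'_s=\mathcal O(\sqrt\ell)$ for $s\le t_i$. Taylor's formula in the last display yields
$$U_i(\alpha)=A\sum_k\alpha_k\Delta W_{i-k}+\mathcal O(V(\alpha)\ell),\qquad A=\partial_yb(X'_{t_{i-1}},X'_\tau).\tag{5.1}$$
We have $h|\alpha|^2\le CV(\alpha)^2\ell$. So, for $\tau\ge0$,
$$E|U_i(\alpha)|^2=h|\alpha|^2E|A|^2+O(V(\alpha)^2\ell^{3/2}).$$
Moreover $E|A|^2=I(r)+O(\sqrt\ell+e^{-\gamma t_i})$ by Lemma 1(a). Sum over $i$, using (a) for the $O(1/h)$ indices with $\tau<0$. This proves (b).

For (c), write
$$\eta_i=\int_{t_{i-1}}^{t_i}\{b(X_t,X_{t-r})-b(X_{t_{i-1}},X_{t-r})\}\,dt+\int_{t_{i-1}}^{t_i}(Y^i-\bar Y^i)_{t-r}\,dt .$$
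Both integrands are $\mathcal O(\sqrt h)$. By Itô's formula, the first has conditional mean $\mathcal O(h)$ given $\mathscr F_{t_{i-1}}$. It therefore contributes $O(h^{5/2})$ to the expectation in (c).

For $s$ in cell $j$, Taylor's formula gives
$$(Y^i-\bar Y^i)_s=\partial_yb(X_{t_{i-1}},X_{t_{j-1}})(W-\bar W)_s+\mathcal O(h).\tag{5.2}$$
The remainder also contributes $O(h^{5/2})$.

Let $X''$ solve (1.1) with $W$ replaced by $\bar W$ on cell $j$. By Gronwall's inequality, $X-X''=\mathcal O(h^{3/2})$ at all sampling times up to $t_i$. Replace $X$ by $X''$ in $\Delta Y^i_{i-k}$ and in the coefficient in (5.2). This changes the expected inner product by $O(h^2)$ before integration over $t$. After the replacement the expectation is zero, because the bridge $W-\bar W$ on cell $j$ is independent of $X''$. ∎

We apply the lemma to the sequences
$$\lambda(\rho)_k=\Lambda(k-\rho/h),\qquad \alpha(\rho,\rho')_k=\Gamma(k-\rho/h)-\Gamma(k-\rho'/h).$$
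Direct calculation gives
$$B_i'(\rho)=-U_i(\lambda(\rho)),\qquad B_i(\rho)-B_i(\rho')=hU_i(\alpha(\rho,\rho')),\qquad|\lambda(\rho)|^2=q(\rho/h).$$

Let $z=|\rho-\rho'|/h$ and $\alpha=\alpha(\rho,\rho')$. The nonzero entries of $\alpha$ are consecutive and there are at most $z+3$ of them. Also
$$\sum_k|\alpha_k|=z,\qquad|\alpha_k|\le1\wedge z,\qquad V(\alpha)\le2(1\wedge z).$$
Define
$$d_n(\rho,\rho')^2=nh^2|\alpha(\rho,\rho')|^2,\qquad \omega(\delta)^2=n\min(\delta^2,h\delta).$$
The preceding facts and Lemma 2(a) show that
$$\tfrac12\omega(|\rho-\rho'|)\le d_n(\rho,\rho')\le\omega(|\rho-\rho'|),\qquad U_i(\alpha(\rho,\rho'))=\mathcal O\big(\omega(|\rho-\rho'|)/\sqrt T\big).\tag{5.3}$$
We shall use that $\omega(\varphi_n)=1$, that $\omega(\delta)^2\le T\delta$, and that $\sqrt a\,\omega(\delta)\le\omega(a\delta)\le a\,\omega(\delta)$ for $a\ge1$.

Next, $\Psi_n'(s)=h^{-1}\sum_i\langle B_i'(s),e_i(s)\rangle$. Put
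$$Q(s)=h^{-1}\sum_i\langle B_i'(s),\Delta W_i\rangle.$$
Work under $P_v$ with $|s-v|\le h$. Then $e_i(s)-\Delta W_i=\mathcal O(h^{3/2})$, so $\Psi_n'(s)-Q(s)$ is a sum of local terms of size $\mathcal O(h)$. Lemma 1(b) gives
$$\Psi_n'(s)-E_v\Psi_n'(s)=Q(s)+\mathcal O(\sqrt T).\tag{5.4}$$
Apply Lemma 2(b) with $\ell=2h$ and polarize. With Lemma 2(c), we obtain
$$E_v[Q(s)Q(v)]=n\big\{I(v)\langle\lambda(s),\lambda(v)\rangle+O(\sqrt h+1/T)\big\},\qquad \mu_n(v)=O(nh^{3/2}).\tag{5.5}$$

### 5.2. Proof of Theorem 1

Let $\mathscr G$ be the $\sigma$-field of the observations. We work under $P_r$.

**[i] Representation of the score.** In this step $n$ is fixed and $r'=r+\varepsilon\in\Theta$. For $t$ in cell $i$, define
$$\Phi(t,x)=\int_t^{t_i}\{b(x,X_{s-r'})-b(x,X_{s-r})\}\,ds=-\int_r^{r'}\{b(x,X_{t_i-\rho})-b(x,X_{t-\rho})\}\,d\rho .$$
This function is $\mathscr F_{t_{i-1}}$-measurable. By the second expression and [C1], $\Phi$ and its first two $x$-derivatives at $x=X_t$ are $\mathcal O(|\varepsilon|\sqrt{t_i-t})$.

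For $t\in[t_{i-1},t_i)$, with $\nabla_x^2$ denoting the Laplacian, put
$$v^0_t=\frac{\Phi(t_{i-1},X_{t_{i-1}})}h+\int_{t_{i-1}}^t\frac{\partial_x\Phi(s,X_s)\,dX_s+\frac12\nabla_x^2\Phi(s,X_s)\,ds}{t_i-s},$$
$$Z_t=(t_i-t)v^0_t-\Phi(t,X_t).$$
Set $Z_t=0$ for $t\le0$. By Burkholder's inequality, the integral in $v_t^0$ is
$$\mathcal O\Big(|\varepsilon|\big(1+\log\tfrac h{t_i-t}\big)^{1/2}\Big).\tag{5.6}$$
Hence $Z_t=\mathcal O(|\varepsilon|\sqrt h)$. Itô's formula gives
$$dZ_t=\{b(X_t,X_{t-r'})-b(X_t,X_{t-r})-v^0_t\}\,dt .$$
Since $Z_{t_{i-1}}=0$ and $Z_t\to0$ as $t\uparrow t_i$, the process $Z$ is continuous and vanishes at every sampling time.

It follows that $X+Z$ solves (1.1) with delay $r'$ and driving process $W-\int_0^\cdot v_t\,dt$, where
$$v_t=v^0_t+b(X_t+Z_t,X_{t-r'}+Z_{t-r'})-b(X_t,X_{t-r'}).$$

As $\varepsilon\to0$, the function $\Phi/\varepsilon$ and its first two $x$-derivatives converge to those of $-\{b(x,X_{t_i-r})-b(x,X_{t-r})\}$. By dominated convergence and the bounds above, $v/\varepsilon$ converges in $L^4(dt\otimes P_r)$ to an adapted process $\dot v$. On cell $i$,
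$$\dot v_t=-\frac{Y^i_{t_i-r}-Y^i_{t_{i-1}-r}}h+\dot v^1_t,\qquad E\int_{t_{i-1}}^{t_i}|\dot v^1_t|^2dt\le Ch.\tag{5.7}$$
The last bound follows from (5.6) and the bound on $Z$.

Let $\tau$ be the first time at which $\int_0^t|v_s|^2ds=1$, capped at $T$. Then $P_r(\tau<T)=O(\varepsilon^4)$. Put
$$\mathcal E=\exp\Big(\int_0^\tau\langle v,dW\rangle-\frac12\int_0^\tau|v|^2dt\Big).$$
Under the probability $\mathcal E\cdot P_r$, the process $W-\int_0^{\cdot\wedge\tau}v\,dt$ is a Wiener process. The solution with delay $r'$ driven by it equals $X+Z$ up to time $\tau$. On $\{\tau=T\}$ this solution has the same observed values as $X$. Thus, for every function $F$ of the observations with $|F|\le1$,
$$|E_{r'}F-E_r[F\mathcal E]|\le2E_r[\mathcal E;\tau<T]=O(\varepsilon^2).$$

Moreover $(\mathcal E-1)/\varepsilon\to S:=\int_0^T\langle\dot v,dW\rangle$ in $L^2$. Therefore $p_r$ is differentiable in $L^1$, and $\psi_r=E_r[S|\mathscr G]$. The derivative is bounded in $L^1$ uniformly in $r$, so
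$$p_\rho-p_r=\int_r^\rho\psi_sp_s\,ds.\tag{5.8}$$

**[ii] Variables with conditional mean zero.** Write $r=(m+f)h$, where $m$ is an integer and $0\le f<1$. For $1\le j\le n$, let
$$w_j=(W-\bar W)_{t_j-fh}.$$
Let $g_j$ be the tent function on cell $j$ with slope $f$ before $t_j-fh$ and slope $-(1-f)$ after it. Then $0\le g_j\le h$ and $\int g_j'\,dW=w_j$.

Repeat the Girsanov argument of [i] with $r'=r$ and $Z_t=\varepsilon g_j(t)a$, where $a\in\mathbb R^d$. The law of the observations does not change, so its derivative in $\varepsilon$ is zero. This says that $E[w_j^*|\mathscr G]=0$, where
$$w_j^*=w_j-\int_0^T\big\{g_j(t)\,\partial_xb+g_j(t-r)\,\partial_yb\big\}(X_t,X_{t-r})^{\mathsf T}dW_t=w_j+\mathcal O(h^{3/2}).$$
For $j\le0$ put $w_j=w_j^*=0$.

**[iii] Evaluation of the score.** Write $\xi\approx\xi'$ if $\operatorname{Var}(\xi-\xi')\le CT$. This relation is preserved by conditional expectation.

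The time $t_i-r$ equals $t_{i-m}-fh$. Put $A_{i,l}=\partial_yb(X_{t_{i-1}},X_{t_{i-l-1}})$. By (5.2),
$$-(Y^i_{t_i-r}-Y^i_{t_{i-1}-r})=B_i'(r)-A_{i,m}w_{i-m}+A_{i,m+1}w_{i-m-1}+\mathcal O(h).$$
The remainder is $\mathscr F_{t_{i-1}}$-measurable. From (5.7) and the martingale isometry,
$$S\approx Q(r)-S_m+S_{m+1},\qquad S_l=h^{-1}\sum_i\langle A_{i,l}w_{i-l},\Delta W_i\rangle .$$

In $S_l$, replace $w_{i-l}$ by $w^*_{i-l}$ and $\Delta W_i$ by $e_i(r)$. Each summand changes by a local term of size $\mathcal O(h)$. By Lemma 1(b),
$$S_l\approx h^{-1}\sum_i\langle A_{i,l}w^*_{i-l},e_i(r)\rangle .$$
The variables $A_{i,l}$ and $e_i(r)$ are $\mathscr G$-measurable. By [ii], the right side has conditional mean zero given $\mathscr G$.

By (5.4), $Q(r)\approx\Psi_n'(r)$, which is $\mathscr G$-measurable. Consequently $\psi_r\approx\Psi_n'(r)$. Both $\psi_r$ and $H_n'(r)=\Psi_n'(r)-\mu_n(r)$ are centred, which proves the first assertion.

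With (5.4), we also have
$$E_r|\psi_r-Q(r)|^2\le CT.\tag{5.9}$$
Since $\sqrt{nT}=n\sqrt h$, the second assertion follows from (5.5). ∎

### 5.3. The contrast function

Under $P_r$, abbreviate $U_i(\rho)=U_i(\alpha(\rho,r))$. Then
$$\Psi_n(\rho)-\Psi_n(r)=\sum_i\langle U_i(\rho),\Delta W_i\rangle+\sum_i\Big(\langle U_i(\rho),\eta_i\rangle-\frac h2|U_i(\rho)|^2\Big).\tag{5.10}$$
Let $N_n(\rho)$ be the first sum, and let $\varrho_n(\rho)$ be the second sum minus its mean. We have
$$\mathbb F_n(\rho):=H_n(\rho)-H_n(r)=m_n(\rho)+N_n(\rho)+\varrho_n(\rho),\qquad m_n=E_r\mathbb F_n .$$

**Lemma 3.** *The following hold uniformly in $r\in\Theta$ for large $n$.*

*(a) If $|\rho-r|\le\delta$ and $|\rho'-r|\le\delta$, then*
$$N_n(\rho)-N_n(\rho')=\mathcal O\big(\omega(|\rho-\rho'|)\big),$$
$$\varrho_n(\rho)-\varrho_n(\rho')=\mathcal O\Big(\omega(|\rho-\rho'|)\big(\sqrt h+\omega(\delta)/\sqrt T\big)\Big).$$

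*(b) As $n\to\infty$ and $|\rho-r|\to0$,*
$$m_n(\rho)=-\tfrac12d_n(\rho,r)^2\{I(r)+o(1)\}.$$
*Moreover $m_n(\rho)\le-c\,\omega(|\rho-r|)^2$ for all $\rho\in\Theta$.*

*(c) $\sup_{|\rho-r|\le\varphi_n}|\mathbb F_n(\rho)|=\mathcal O(1)$. For all $K\ge1$ and $p\geq1$,*
$$P_r\Big(\mathbb F_n(\rho)>-c|\rho-r|/\varphi_n\ \text{ for some }\rho\in\Theta\text{ with }|\rho-r|\ge K\varphi_n\Big)\le C_pK^{-p}.$$

*Proof.* (a) Use (5.3). Apply Burkholder's inequality to $N_n$ and Lemma 1(b) to $\varrho_n$.

(b) Put $\delta=|\rho-r|$. Suppose first that $\delta\le h$. By the definition of $H_n$ and (5.8),
$$m_n(\rho)=\int_r^\rho\{E_r\Psi_n'(s)-E_s\Psi_n'(s)\}\,ds=-\int_r^\rho\!\!\int_r^sE_v[\Psi_n'(s)\psi_v]\,dv\,ds .$$
By (5.4), (5.5), (5.9) and the continuity of $I$, the last integrand is $n\{I(r)\langle\lambda(s),\lambda(v)\rangle+o(1)\}$. Since $\int_r^\rho\lambda(s)\,ds=-h\,\alpha(\rho,r)$, we get
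$$m_n(\rho)=-\tfrac12I(r)\,d_n(\rho,r)^2+o(n\delta^2).$$
By (5.3), this gives both claims in this range.

Now let $\delta\ge h$, so that $\omega(\delta)^2=nh\delta$. By Lemma 2(c) and (5.5), both $\sum_iE\langle U_i(\rho),\eta_i\rangle$ and $\int_r^\rho\mu_n$ are
$$O(nh^{3/2}\delta)=O(\sqrt h\,\omega(\delta)^2).$$
Lemma 2(b) with $\ell=\delta+h$ gives
$$h\sum_iE|U_i(\rho)|^2=I(r)\,d_n(\rho,r)^2+O\big(\omega(\delta)^2(\sqrt\delta+1/T)\big).$$
This proves the expansion. It also proves the inequality for $\delta\le\delta_0$, if $\delta_0$ is a small constant.

For $\delta>\delta_0$, note that
$$U_i(\rho)=b(X_{t_i},X_{t_i-\rho})-b(X_{t_i},X_{t_i-r})+\mathcal O(\sqrt h).$$
Lemma 1(c) then yields $h\sum_iE|U_i(\rho)|^2\ge cT\ge c'\omega(\delta)^2$.

(c) We have $\omega(\delta)\le C\sqrt T$ for $\delta\le R$. By (a), the increments of $N_n+\varrho_n$ within distance $\delta$ of $r$ are therefore $\mathcal O(\omega(\delta)\sqrt{|\rho-\rho'|/\delta})$. Kolmogorov's chaining inequality gives
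$$\sup_{|\rho-r|\le\delta}|N_n(\rho)+\varrho_n(\rho)|=\mathcal O(\omega(\delta)).$$
The estimates in the proof of (b) show that $|m_n(\rho)|\le C$ for $|\rho-r|\le\varphi_n$. This proves the first claim.

For the second, put $\delta_j=2^jK\varphi_n$, so that $\omega(\delta_j)^2\ge2^jK$. By (b) and Markov's inequality,
$$\mathbb F_n(\rho)\le-\tfrac c2\,\omega(\delta_j)^2\qquad\text{for all }\rho\text{ with }\delta_j\le|\rho-r|\le2\delta_j,$$
except on an event of probability at most $C_p(2^jK)^{-p}$. Sum over $j\ge0$ and decrease $c$. ∎

### 5.4. Proof of Theorem 2

The true delay is now $r_n$. Write $\rho_u=r_n+\varphi_nu$.

**[i] Convergence of the contrast.** We first check that $d_n(\rho_u,\rho_v)^2\to D(u,v)$ locally uniformly.

- In Case A, all but at most four nonzero entries of $\alpha(\rho_u,\rho_v)$ have modulus one. Hence $d_n^2=|u-v|+O(nh^2)$.
- In Case B, $\varphi_n/h\to\kappa$. The limit follows after shifting $k$ by $\lfloor r_n/h\rfloor$.
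- In Case C, $\varphi_n/h\to0$. The limit follows from Taylor's formula, since $\Gamma'=\Lambda$ is Lipschitz.

The martingale $N_n(\rho_u)-N_n(\rho_v)$ has predictable variation $h\sum_i|U_i(\alpha(\rho_u,\rho_v))|^2$. By Lemma 2(b), its mean tends to $I(r)D(u,v)$. By (5.3) and Lemma 1(b), it differs from its mean by $\mathcal O(T^{-1/2})$. Polarization gives the limits of the covariations.

The martingale differences are $\mathcal O(n^{-1/2})$, so Lyapunov's condition holds. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives convergence of the finite-dimensional laws of $N_n(\rho_u)$ to those of $\mathbb B$.

By Lemma 3(a) and Kolmogorov's criterion, $N_n(\rho_u)$ is tight on $[-U,U]$ and $\varrho_n(\rho_u)$ tends to zero uniformly there in probability. With Lemma 3(b), uniformly for $|u|\le U$,
$$\mathbb F_n(\rho_u)=N_n(\rho_u)-\tfrac12I(r)D(u,0)+o_P(1).\tag{5.11}$$
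Thus $\mathbb F_n(\rho_\cdot)\to\mathbb F$ in law in $C[-U,U]$.

**[ii] Evaluation of the likelihood ratio.** By (5.8), $L_\rho=p_\rho/p_{r_n}$ has a version that is absolutely continuous in $\rho$, with $L_\rho'=\psi_\rho L_\rho$. Hence
$$\big(L_\rho e^{-\mathbb F_n(\rho)}\big)'=\big(\psi_\rho-H_n'(\rho)\big)L_\rho e^{-\mathbb F_n(\rho)}.$$
Let $J_n=[\rho_{-U},\rho_U]$. Then
$$\sup_{\rho\in J_n}\big|L_\rho e^{-\mathbb F_n(\rho)}-1\big|\le e^{\sup_{J_n}|\mathbb F_n|}\int_{J_n}|\psi_\rho-H_n'(\rho)|\,L_\rho\,d\rho .$$
The first factor is bounded in probability by [i]. By Theorem 1, the expectation of the integral is
$$\int_{J_n}E_\rho|\psi_\rho-H_n'(\rho)|\,d\rho\le CU\varphi_n\sqrt T=CU\max(T^{-1/2},\sqrt h)\to0 .$$
This proves (a).

**[iii] Evaluation of the estimators.** Put $\hat u=(\hat r_n-r_n)/\varphi_n$ and $\tilde u=(\tilde r_n-r_n)/\varphi_n$. Since $\mathbb F_n(\hat r_n)\ge0$, Lemma 3(c) gives $P(|\hat u|\ge K)\le C_pK^{-p}$.

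By the same lemma, with probability at least $1-C_pK^{-p}$ we have both
$$\mathbb F_n(\rho_u)\le-c|u|\ \text{ for }|u|\ge K,\qquad \mathbb F_n(\rho_u)\ge-cK/2\ \text{ for }|u|\le1.$$
On this event,
$$|\tilde u|\le K+e^{cK/2}\int_{|u|\ge K}|u|e^{-c|u|}du\le K+C .$$
Therefore
$$\hat u=\mathcal O(1),\qquad\tilde u=\mathcal O(1),\tag{5.12}$$
uniformly over all true delays in $\Theta$ and for any sampling scheme.

By [i], the tail bound of Lemma 3(c) also holds for $\mathbb F$. So $\mathbb F$ attains its maximum and $(1+|u|)e^{\mathbb F(u)}$ is integrable. A continuous Gaussian process whose increments all have positive variance has almost surely at most one maximizer (Kim and Pollard, 1990, Lemma 2.6). This applies because $D(u,v)>0$ for $u\neq v$.

Apply the continuous mapping theorem on $[-U,U]$ and let $U\to\infty$, using Lemma 3(c). This gives both limit laws, and (5.12) gives convergence of moments. In Case C the process $\mathbb F$ is a parabola with a Gaussian linear coefficient, which yields the stated normal law. This proves (b).

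**[iv] Removal of the correction.** By (5.5), with $\delta=|\rho-r_n|$,
$$\Big|\int_{r_n}^\rho\mu_n(s)\,ds\Big|\le Cnh^{3/2}\delta\le C\big(\sqrt{nh^3}\,\omega(\delta)+\sqrt h\,\omega(\delta)^2\big).$$
If $nh^3\to0$, omitting this term changes neither (5.11) nor Lemma 3(c). This proves (c). ∎

### 5.5. Proof of Theorem 3

Every subsequence has a further subsequence that falls under one of Cases A–C. We may therefore argue along such subsequences.

(a) The upper bound is (5.12). For the lower bound, fix $r\in\operatorname{Int}\Theta$. By Theorem 2(a), $p_{r+\varphi_n}/p_r$ converges in law to a strictly positive variable. The total variation distance between the two laws thus stays away from one. The two-point bound gives a risk of at least $c\varphi_n^2$.

(b), (c) Since $Ee^{\mathbb F(u)}=1$, Theorem 2(a) implies weak convergence of the local experiments. By the Hájek–Le Cam asymptotic minimax theorem, the lower limit of the normalized minimax risks is at least the minimax risk of the limit experiment (Le Cam, 1986, Chapter 7).

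In Case C, choose $r_n\to r\in\operatorname{Int}J$ with $\{r_n/h\}=1/2$. The limit is a Gaussian shift with information $I(r)/2$, whose minimax risk is $2/I(r)$.

In Case A, the limit is the experiment of a change point in white noise. There the estimator $\int ue^{\mathbb F}du/\int e^{\mathbb F}du$ is minimax for quadratic loss (Ibragimov and Has'minskii, 1981, Chapter VII). Its risk is $16\zeta(3)/I(r)^2$ (Rubin and Song, 1995). The continuity of $I$ now gives both lower bounds.

For the upper bounds, take any $r_n\in J$ and pass to a subsequence on which $r_n$ and $\{r_n/h\}$ converge. By Theorem 2(b), the normalized risk of either estimator tends to $1/q(f)\le2$ in Case C. That of $\tilde r_n$ tends to $16\zeta(3)$ in Case A. ∎

### 5.6. Proof of Theorem 4

With probability arbitrarily close to one, $\bar\theta_n$ is one of a bounded number of lattice points within $O(T^{-1/2})$ of $\theta^*$. It is therefore enough to treat a deterministic sequence $\theta_n=\theta^*+O(T^{-1/2})$. A superscript $\circ$ marks quantities computed from $b_{\theta_n}$.

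All the preceding bounds are uniform for $\theta$ near $\theta^*$. The argument of Lemma 1(c) shows that $I^\circ(r_n)\to I(r)$. Hence (5.11), the tightness of $N_n^\circ$ and Lemma 3(c) hold for $\mathbb F_n^\circ$ under $P_{\theta_n,r_n}$.

The divergences between the path laws $P_{\theta_n,r_n}$ and $P_{\theta^*,r_n}$ on $[0,T]$ are $O(T|\theta_n-\theta^*|^2)=O(1)$ in both directions. So the laws are mutually contiguous. Expansion (5.11), tightness, and the vanishing of the probability in Lemma 3(c) as $n\to\infty$ and then $K\to\infty$ all carry over to $P_{\theta^*,r_n}$.

Work under this law, fix $u$, and put $g=b_{\theta^*}-b_{\theta_n}$. Since $dW^\circ_t=dW_t+g(X_t,X_{t-r_n})\,dt$, we have at $\rho=\rho_u$
$$N_n^\circ-N_n=\sum_i\langle U_i^\circ-U_i,\Delta W_i\rangle+\sum_i\Big\langle U_i^\circ,\int_{t_{i-1}}^{t_i}g(X_t,X_{t-r_n})\,dt\Big\rangle .$$
By [D1] and Lemma 2(a) applied to $g$, the first sum is $\mathcal O(T^{-1/2})$. The second sum has local terms of size $\mathcal O(1/n)$. By Lemma 1(b), it differs from its mean by $\mathcal O(T^{-1/2})$.

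To bound this mean, use (5.1) for a single lag:
$$\Delta Y^{i\circ}_{i-k}=A\,\Delta W_{i-k}+\mathcal O(h).$$
The matrix $A$ and the process $X'$ are independent of $\Delta W_{i-k}$. Replacing $X$ by $X'$ in $g$ changes its value by $\mathcal O(\sqrt{h/T})$. Hence
$$|E\langle\Delta Y^{i\circ}_{i-k},g(X_t,X_{t-r_n})\rangle|\le ChT^{-1/2}.$$
Since $\sum_k|\alpha(\rho_u,r_n)_k|=\varphi_n|u|/h$, the mean is $O(\sqrt T\varphi_n)\to0$.

Thus $\mathbb F_n^\circ(\rho_u)-\mathbb F_n(\rho_u)\to0$ in probability. By tightness, the convergence is uniform on compact sets. The two contrasts converge jointly to $(\mathbb F,\mathbb F)$. Step [iii] of Section 5.4 then shows that the corresponding normalized estimators converge jointly to the same variable, so their difference tends to zero in probability. ∎
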